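\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\xd}{X^\partial}
\newcommand{\yd}{Y^\partial}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\eps}{\epsilon}
\newcommand{\BOX}{\ \rule{2mm}{2mm}\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }

\newtheorem{lemma}{LEMMA}[section]
\newtheorem{theorem}[lemma]{THEOREM}
\newtheorem{prop}[lemma]{PROPOSITION}
\newtheorem{cor}[lemma]{COROLLARY}
\newtheorem{defn}[lemma]{DEFINITION}
\newtheorem{ex}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of the Bogomolov--Campana core}
\author{Claude}
\date{Autonomous unpublished manuscript}
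\maketitle

\section{Introduction}

Birational classification proceeds by splitting a compact complex manifold along natural fibrations. One such fibration, constructed by Campana \cite{Ca04,Ca11} and by Lu \cite{Lu}, separates the part of general type from everything else. It is read off from the line subsheaves of $\Omega^p$ studied by Bogomolov \cite{Bo}. Campana calls it the core and works in Fujiki's class $\mathcal C$, while Lu makes no K\"ahler assumption. This paper gives a short proof of Lu's theorem. The only positivity theorem that we quote is Nadel vanishing on a projective manifold.

The objects involved are as follows. A {\bf smooth orbifold} $\xd=(X,\Delta)$ is a compact connected complex manifold with a $\QQ$-divisor $\Delta=\sum a_DD$, $0\le a_D\le 1$, of simple normal crossing support. Let $f:X\dra Y$ be a meromorphic fibration and $p=\dim Y$. Write $L_f$ for the saturation of $f^*K_Y$ in $\Omega_X^p$, and put
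$$L_{f^\partial}=L_f+\sum_{f(D)\ne Y}a_DD .$$
For reduced $\Delta$ this is the saturation in $\Omega^p_X(\log\Delta)$. If $\kappa(L_{f^\partial})=p$, then $f$ is of {\bf general type} and $L_{f^\partial}$ is a {\bf Bogomolov sheaf}. The largest such $p$ is Lu's invariant $\kappa'_+(\xd)$, and $\xd$ is {\bf special} when it is zero. A fibration is special if it is holomorphic with special general fibers, possibly after a birational modification of the orbifold. A special subvariety is the image of a special orbifold under an orbifold morphism (see Section~2).

Here is the result to be proved, \cite[Theorems 1.2, 10.1 and 10.3]{Lu}.

\begin{theorem}[Campana, Lu]\label{main}
Let $\xd$ be a smooth orbifold. Up to birational modification of the base, exactly one fibration $c:X\dra Z$ is both special and of general type. It has the following properties.
\begin{itemize}
\item[\rm (I)] It is almost holomorphic, $Z$ can be taken projective, and $\dim Z=\kappa'_+(\xd)$. The sheaf $L_{c^\partial}$ is the only Bogomolov sheaf of this Kodaira dimension, and $c$ is its Iitaka fibration. The fibers have positive dimension unless $K_X+\Delta$ is big.
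\item[\rm (II)] Every fibration of general type factors through $c$, and $c$ factors through every special fibration.
\item[\rm (III)] The fiber through a general point of $X$ is the largest special subvariety through that point.
\end{itemize}
\end{theorem}

As in \cite{Lu}, ``general'' means outside a countable union of proper closed analytic subsets, and ``almost holomorphic'' means holomorphic and proper between suitable dense Zariski open sets. Lu also allows certain boundaries without normal crossings, called e-admissible. Section~8 reduces that case to the one above.

The proofs in \cite{Ca04,Ca11,Lu} have two heavy parts. The first is an orbifold case of Iitaka's conjecture $C_{n,m}$. It is deduced from the weak positivity of direct images, by flattening the fibration and removing its multiple fibers with a ramified base change; see also \cite[\S1.2]{Cl}. Later work offers other routes to positivity \cite{Fuj,PS,DM,Wa}, and much stronger additivity theorems have recently been announced \cite{FX,OAI}, but all of these prove more than the core requires. The second part is the construction of a relative core, which uses analytic cycle spaces.

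We keep the plan of Campana and Lu, which is to take a fibration of general type with the largest base and to enlarge it if its fibers are not special. Both heavy parts are replaced.
\begin{itemize}
\item Additivity is needed only for projective manifolds and fibers of general type. We produce one pluricanonical form on a fiber power and {\em restrict it to the diagonal}. Its poles are computed in a foliation chart, where multiple fibers and contracted divisors look like any other divisor (Proposition~\ref{diag}). No weak positivity, flattening or ramified covering is used, and the singularities of the fiber power are never examined.
\item In the projective case the relative core comes from Galois descent. The general case reduces to the projective one by linear algebra over the field of meromorphic functions (Section~5). The only cycle spaces used are Chow varieties of the projective base, in the elementary Proposition~\ref{restr}.
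\end{itemize}
An induction on the dimension also removes the separate proof that two fibrations of general type are dominated by a third.

Several ingredients are borrowed. Fiber powers are Viehweg's device \cite{Vi}, and Lemma~\ref{gen} is the argument of Popa and Schnell \cite{PS}, in a generic form as in \cite{DM}. In the limit, Proposition~\ref{diag} is a case of a known pseudoeffectivity theorem \cite{CP}, \cite[Proposition~4.1]{Dr}; only its proof appears to be new. For the second fiber power, our chart around the diagonal is the graph of the foliation, used for other purposes in \cite{BM,CP}. Sections 2--4 give direct proofs of facts that are essentially in \cite{Ca04,Ca11,Lu}.

We use freely resolution of singularities, generic smoothness, Grauert's coherence and base change theorems, GAGA, and the algebraic reduction \cite{Ue}. No result of \cite{Ca04,Ca11,Lu} is assumed.

\section{The birational geometry of bounded tensors}

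Let $\xd$ be a smooth orbifold. In suitable local coordinates $\Delta=\sum a_i\{x_i=0\}$, where $a_i=0$ is allowed. Following \cite[Appendix A]{Lu}, we measure lengths with a Hermitian metric on the complement of $\Delta$ that is locally comparable to
$$\sum_i |dx_i|^2/|x_i|^{2a_i}.$$
These local models are mutually comparable because $0\le a_i\le1$, so such a metric exists and its choice does not matter.

A {\bf tensor} of weight $m$ is a meromorphic section of some $(\Omega^p_X)^{\otimes m}$. It is {\bf bounded} if its length is bounded on a dense open set. Explicitly, the coefficient of a monomial in which each $dx_i$ occurs $k_i$ times may have a pole of order at most $k_ia_i$ along $x_i=0$, and no other poles. Hence boundedness can be tested near a general point of each prime divisor. A bounded tensor is logarithmic, that is, a holomorphic section of $\Omega^p_X(\log\lceil\Delta\rceil)^{\otimes m}$. Along a divisor of coefficient one the two conditions agree.

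The basic computation is that for $y=x^e$,
\begin{equation}\label{basic}
\frac{dy}{y^{b}}=e\,x^{\,e(1-b)-(1-a)}\,\frac{dx}{x^{a}} .
\end{equation}

An {\bf orbifold morphism} $\phi:V^\partial\to\xd$ is a holomorphic map, with image not contained in $\Delta$, such that $|\phi_*v|\le C|v|$ on a dense open set. By (\ref{basic}) this says that $e(1-a_D)\ge 1-a_E$ whenever a prime divisor $E$ has multiplicity $e>0$ in $\phi^*D$, for $D$ a component of $\Delta$. That is Campana's definition. The morphisms of \cite[Definition 3.7]{Lu} satisfy it, as one sees by applying that definition to a local equation of $D$.

An orbifold morphism is {\bf birational} if it is a modification and preserves the coefficients of the nonexceptional divisors. Its source and target then have the same bounded tensors. An example is a {\bf smooth model} of $\xd$: a modification $X'\to X$ from a manifold, on which the boundary $\Delta'$, defined as the strict transform of $\Delta$ plus the reduced exceptional divisor, has simple normal crossing support.

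A holomorphic map from $\xd$ is {\bf smooth over} an open set $U$ if $X$ and all intersections of components of $\Delta$ are submersive over $U$. A surjective map is smooth over a dense Zariski open set. In particular, a general fiber of a holomorphic fibration is a smooth orbifold $X_z^\partial=(X_z,\Delta|_{X_z})$. It carries the restricted metric, and $X'_z$ is a smooth model of it.

The next lemma plays the part of the neat or admissible models of \cite{Ca04,Lu}; see also \cite[\S2]{BJR}. We use a version of Zariski's lemma (compare \cite[Lemma 2.45]{KM}) in place of flattening.

\begin{lemma}\label{base}
Let $X\dra Y_0$ be a dominant meromorphic map to a projective manifold. There are a projective smooth orbifold $\yd=(Y,B)$ and a birational morphism $Y\to Y_0$ such that $\phi:X\dra Y$ has the following properties.
\begin{itemize}
\item[\rm (I)] A tensor $\omega$ on $\yd$ is bounded if and only if $\phi^*\omega$ is bounded on $\xd$.
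\item[\rm (II)] Suppose that $g:Y\to Z$ and $g\circ\phi$ are holomorphic fibrations. For general $z$, a tensor on $Y_z^\partial$ is bounded if its pullback to $X_z^\partial$ is.
\end{itemize}
\end{lemma}

\pf Start with $Y=Y_0$ and put $p=\dim Y$. Let $J\ge0$ be the divisor of zeros on $X$ of $\phi^*K_Y\to\Omega^p_X$. If a prime divisor $D$ of $X$ has image of codimension at least two, blow up this image and resolve. The Jacobian of this modification vanishes on the new image of $D$. So the coefficient of $D$ in $J$ drops, and no coefficient grows. After finitely many steps, every prime divisor $D$ of $X$ dominates either $Y$ or a prime divisor $P$ of $Y$.

In the second case, near a general point of $D$ there are coordinates with
\begin{equation}\label{normal}
\phi=(x_1^{e_D},x_2,\dots,x_p),\qquad D=\{x_1=0\},\qquad P=\{y_1=0\}.
\end{equation}
Define $B=\sum b_PP$ by
\begin{equation}\label{coef}
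1-b_P=\max\{\,(1-a_D)/e_D\ |\ \phi(D)=P\,\},\qquad \max\emptyset=0 .
\end{equation}
Take a smooth model $X'$ on which $\phi$ is holomorphic. Its exceptional divisors contribute $0$ to (\ref{coef}), so $B$ can also be computed on $X'$, where the maximum is always attained. Let $\Sigma\subset Y$ be a divisor over whose complement $(X',\Delta')$ is smooth. Then $B$ is supported in $\Sigma$, and $0\le b_P\le1$. Further blowups of $Y$ only add exceptional divisors of coefficient one. So we may assume that $\yd$ is smooth, and choose $X'$ and $\Sigma$ afresh.

If $\omega$ is bounded, then $\phi^*\omega$ is holomorphic at a general point of any divisor dominating $Y$. It is bounded along the other divisors of $X$ by (\ref{basic}) and (\ref{coef}).

For the converse, call $y\in Y$ good if all tangent vectors over a dense open subset of a neighborhood of $y$ lift to vectors of comparable length on $X'$. Points outside $\Sigma$ are good. So are the points of a dense Zariski open subset of each component $P$ of $\Sigma$, by (\ref{basic}) and (\ref{normal}) for a divisor $D\subset X'$ attaining the maximum. Thus all points off an analytic set of codimension at least two are good. If $\phi^*\omega$ is bounded, then $\omega$ is bounded near every good point, which proves (I). The same argument proves (II): a general $Y_z$ meets that analytic set in codimension at least two, and lifts of vectors tangent to $Y_z$ are tangent to $X'_z$. \BOX

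\section{Bogomolov sheaves and fields of general type}

Let $\CC(X)$ be the field of meromorphic functions on $X$. All subfields below contain $\CC$. Up to birational equivalence, fibrations of $X$ over projective manifolds correspond to subfields that are algebraically closed in $\CC(X)$.

\begin{defn}
Let $F\subset\CC(X)$ have transcendence degree $p$. An {\bf $F$-form} is a tensor $u\,(du_1\wedge\dots\wedge du_p)^{\otimes m}$ with $u,u_i\in F$. The field $F$ is of {\bf general type} on $\xd$ if there are nonzero bounded $F$-forms $s_0,\dots,s_p$ of the same weight with $s_1/s_0,\dots,s_p/s_0$ algebraically independent.
\end{defn}

This property passes to the algebraic closure of $F$ in $\CC(X)$. If $F=\CC(Y)$ with $\yd$ as in Lemma~\ref{base}, it means that $K_Y+B$ is big. In that case the ratios of the bounded $F$-forms of a suitable weight generate $F$.

We record two local facts about a fibration $f:X\dra Y$ with $\dim Y=p$.
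\begin{itemize}
\item[(F1)] Near a general point of any prime divisor of $X$ there are coordinates $(x,w)=(x_1,\dots,x_p,w_1,\dots,w_q)$ such that $f$ depends only on $x$ and $L_f$ is generated by $dx=dx_1\wedge\dots\wedge dx_p$.
\item[(F2)] Suppose that $f$ is holomorphic on a smooth model $X'$ and smooth over $U\subset Y$. Then a local generator of $K_U^{\otimes m}$ pulls back to a nowhere vanishing logarithmic tensor on $X'$.
\end{itemize}
The first is the Frobenius theorem: outside a set of codimension two, $f$ is holomorphic and the saturated sheaf $\ker df$ is an integrable subbundle. The second holds because coordinates on $U$ and local equations of the components of $\Delta'$ together form part of a coordinate system.

\begin{lemma}\label{dict}
A fibration $f:X\dra Y$ is of general type if and only if $F=\CC(Y)$ has transcendence degree $\dim Y$ and is of general type on $\xd$. In this case, for $m\Delta$ integral, the sections of $mL_{f^\partial}$ are the bounded $F$-forms of weight $m$, and $f$ is the Iitaka fibration of $L_{f^\partial}$.
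\end{lemma}

\pf Apply (F1) to a prime divisor $D$. If $f(D)\ne Y$, then $D$ is a component of $f^{-1}(f(D))$, which has equations in $x$ alone. So we may take $D=\{x_1=0\}$, and $|dx|$ is comparable to $|x_1|^{a_D}$. If $f(D)=Y$, we may take $D=\{w_1=0\}$, and $|dx|$ is comparable to $1$. Hence the sections of $mL_{f^\partial}$ are exactly the bounded meromorphic sections of $L_f^{\otimes m}$.

Such a section is logarithmic on $X'$. By (F2), locally over $U$ it is a holomorphic function times the pullback of a generator of $K_U^{\otimes m}$. This function is constant on the fibers, which are compact and connected. So the ratio of two sections lies in $F$. If $F$ has transcendence degree $p$, the ratio of a section to a nonzero $F$-form lies in $F$ for the same reason. The lemma follows. \BOX

From now on the base of a fibration of general type is a projective manifold.

\begin{prop}\label{almost}
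A fibration $f:X\dra Z$ of general type is almost holomorphic.
\end{prop}

\pf Choose nonzero pluricanonical forms $\omega_0,\dots,\omega_l$ on $Z$ such that the $s_i=f^*\omega_i$ are bounded and the $\omega_i/\omega_0$ generate $\CC(Z)$. Let $\mu:X'\to X$, $f'=f\circ\mu$ and a dense Zariski open $U$ be as in (F2). Shrink $U$ so that $\omega_0$ has no zero or pole on it and $\psi=(\omega_i/\omega_0)$ embeds it in $\CC^l$.

Let $x'\in f'^{-1}(U)$ and $x=\mu(x')$. By (F2), the logarithmic tensor $\mu^*s_0$ is nonzero at $x'$. Hence $s_0$ is nonzero at $x$ as a logarithmic tensor. The functions $s_i/s_0$ are therefore holomorphic at $x$, where they take the value $\psi(f'(x'))$. Thus $f$ is holomorphic at $x$. It follows that $\mu(f'^{-1}(U))$ is the complement of $\mu(f'^{-1}(Z\smallsetminus U))$, and that $f$ maps it holomorphically and properly onto $U$. \BOX

\section{Special subvarieties and special fibrations}

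\begin{prop}\label{restr}
Let $f:X\dra Z$ be a fibration of general type. There is a countable union $S$ of proper analytic subsets of $X$ with the following property. If $\phi:V^\partial\to\xd$ is an orbifold morphism with $\phi(V)\not\subset S$, and $W$ is the image of $f\circ\phi$, then $\CC(W)$ is of general type on $V^\partial$. In particular, $W$ is a point if $V^\partial$ is special.
\end{prop}

\pf Let $X^\circ$ be the Zariski open set, disjoint from $\Delta$, where $f$ is a holomorphic submersion. Call $W\subset Z$ bad if the conclusion fails for some $\phi$ that gives this $W$ and whose image meets $X^\circ$. In each Chow variety of $Z$, take the irreducible components of the Zariski closure of the set of bad $W$. This gives countably many families, and it suffices to show that none covers $Z$.

Suppose that one of them, $(W_t)_{t\in T}$, does. Put $p=\dim Z$ and $q=\dim W_t$. Let $\cW\to T$ be a resolution of its total space, with the surjection $\rho:\cW\to Z$. Compactify the manifold $X^\circ\times_Z\cW$ by a simple normal crossing divisor $G$ to a manifold $\cX$ with holomorphic maps $\Phi:\cX\to X$ and $\cX\to\cW$. Choose pluricanonical forms $\omega_0,\dots,\omega_p$ of weight $m$ on $Z$ with bounded pullbacks to $X$ and independent ratios $\omega_i/\omega_0$. The following conditions hold on a dense Zariski open subset of $T$, hence for some bad $W_t$:
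\begin{itemize}
\item $T$ is smooth at $t$, both $\cW$ and $(\cX,G)$ are smooth over a neighborhood of $t$, and $\cW_t\to W_t$ is birational;
\item at a general point of $\cW_t$ the map $\rho$ is a submersion, and at its image $\omega_0$ is regular and nonzero and the $\omega_i/\omega_0$ are local coordinates.
\end{itemize}

Choose tangent vectors $\xi_1,\dots,\xi_{p-q}$ to $T$ at $t$ whose lifts to $\cW$ span, via $\rho$, the normal space of $W_t$ at a general point. Contract each factor of $\rho^*\omega_i$ with these lifts and restrict to $\cW_t$. The result $\omega_i'$ does not depend on the lifts, since $\dim\cW_t=q$. It is a rational pluricanonical form on $W_t$, with $\omega'_0\ne0$ and $\omega_i'/\omega_0'=(\omega_i/\omega_0)|_{W_t}$. Hence $q$ of these ratios are algebraically independent.

Near each point of the compact manifold $\cX_t$, lift the $\xi_j$ to holomorphic vector fields tangent to $G$. As $\Phi^{-1}(\Delta)\subset G$, the vectors $\Phi_*\xi_j$ have bounded length. The pullback of $\omega_i'$ to $\cX_t\smallsetminus G$, evaluated on $v_1\wedge\dots\wedge v_q$ in each factor, therefore has absolute value
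$$\big|f^*\omega_i(\Phi_*\xi_1\wedge\dots\wedge\Phi_*\xi_{p-q}\wedge\Phi_*v_1\wedge\dots\wedge\Phi_*v_q)\big|\le C\prod_j|\Phi_*v_j|^m .$$
Now let $\phi$ be a morphism that makes $W_t$ bad. On a dense open subset of $V$ it lifts to $\cX_t\smallsetminus G$. Since $|\phi_*v|\le C'|v|$, the $\omega_i'$ pull back to bounded tensors on $V^\partial$. So $\CC(W_t)$ is of general type on $V^\partial$, a contradiction. \BOX

\begin{cor}\label{factor}
Every fibration of general type factors through every special fibration. In particular, the field of a special fibration of general type contains all fields of general type.
\end{cor}

\pf Birational morphisms preserve bounded tensors, so we may assume that the special fibration is holomorphic. Apply Proposition~\ref{restr} to the inclusions of its general fibers. \BOX

\section{Fields of general type in a family}

In this section $f:X\to Z$ is a holomorphic fibration from a smooth orbifold $\xd$ to a projective manifold. The first lemma uses the familiar identification of a general fiber with the geometric generic fiber; see for example \cite[Lemma 2.1]{Vial}.

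\begin{lemma}\label{descent}
Suppose that $X$ is projective and that the general $X_z^\partial$ has a largest field of general type. Then $f$ factors as $X\dra Y\to Z$, with $Y$ a projective manifold dominated by $X$, so that this field is $\CC(Y_z)$ for general $z$.
\end{lemma}

\pf On a projective orbifold, boundedness is a condition on orders of poles. So fields of general type make sense over any algebraically closed ground field of characteristic zero, and are respected by isomorphisms of ground fields.

Put $F=\CC(Z)$. Let $k\subset\CC$ be a countable algebraically closed field of definition for $f$ and the components of $\Delta$. A general $z$ lies on no proper subvariety defined over $k$, so evaluation at $z$ embeds $k(Z)$ in $\CC$. This embedding extends to an isomorphism $\bar F\simeq\CC$, because both fields are algebraically closed of transcendence degree $2^{\aleph_0}$ over $k(Z)$. The isomorphism identifies the geometric generic fiber, with its boundary, with $X_z^\partial$.

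The geometric generic fiber thus has a largest field of general type $N$, with $\bar F\subset N\subset\CC(X)\otimes_F\bar F$. Being the largest, $N$ is stable under ${\rm Gal}(\bar F/F)$. So $N=F'\otimes_F\bar F$ for a field $F'$ between $F$ and $\CC(X)$. Let $Y\to Z$ be a smooth projective model of $F'$. Enlarge $k$ so that $X\dra Y\to Z$ is defined over it, and use the identification again. \BOX

The second lemma takes the place of \cite[Proposition 8.5]{Lu}, from whose proof we keep the idea of extending sections from a fiber after an ample twist.

\begin{lemma}\label{alg}
Factor $f$ as $X\dra A\to Z$, where $A$ is a projective manifold with $\CC(A)=\CC(X)$. For general $z$, every field of general type on $X_z^\partial$ is contained in $\CC(A_z)$.
\end{lemma}

\pf For general $z$ the map $X_z\dra A_z$ is a fibration, so $\CC(A_z)$ is algebraically closed in $\CC(X_z)$. It is therefore enough to show that the ratio of two proportional bounded tensors on $X_z^\partial$ lies in $\CC(A_z)$. These tensors are sections over $X_z$ of one of the countably many coherent sheaves $\cE=(\Omega^p_{X/Z})^{\otimes m}(m\lceil\Delta\rceil)$, which we fix.

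By Grauert's theorem and GAGA, $f_*\cE\otimes\cO(H)$ is globally generated for some ample $H$ on $Z$. Let $\sigma_1,\dots,\sigma_l$ be a basis of $H^0(X,\cE(f^*H))$. By generic base change, their restrictions span $H^0(X_z,\cE|_{X_z})$ for general $z$. Order them so that $\sigma_1,\dots,\sigma_r$ is a maximal subset that is linearly independent at a general point of $X$. By Cramer's rule,
$$\sigma_j=\sum_{i\le r}u_{ji}\sigma_i,\qquad u_{ji}\in\CC(X)=\CC(A).$$
On a general $X_z$, the sections $\sigma_1,\dots,\sigma_r$ remain generically independent and the $u_{ji}$ restrict to elements of $\CC(A_z)$. So every section of $\cE|_{X_z}$ has coordinates in $\CC(A_z)$ with respect to $\sigma_1,\dots,\sigma_r$. The ratio of two proportional sections is a ratio of such coordinates. \BOX

\section{Additivity by restriction to the diagonal}

In this section all manifolds are projective and all fibrations are holomorphic. We fix a base $Z$ of dimension $d$ and write $H$ for a very ample divisor on $Z$ and for its pullbacks. The notation $M\gtrsim M'$ means that $M-M'$ is $\QQ$-linearly equivalent to an effective divisor.

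If a $\QQ$-divisor $N$ is big on the general fiber of a fibration over $Z$, then
\begin{equation}\label{kod}
N+bH\sim_\QQ A+E\qquad\text{for some $b>0$, $A$ ample and $E\ge0$.}
\end{equation}
Indeed, given an ample $A'$, some $lN-A'$ has a nonzero direct image, and this acquires a section after a twist.

The case of the orbifold $C_{n,m}$ conjecture that we need is the following.

\begin{theorem}\label{add}
Let $(Y,B)$ be a smooth orbifold and $g:Y\to Z$ a fibration of general type. If $K_Y+B$ is big on the general fiber, then it is big.
\end{theorem}

It is a consequence of the next proposition, which is the main step of the paper.

\begin{prop}\label{diag}
Let $(Y,B)$ be a smooth orbifold and $g:Y\to Z$ any fibration. Suppose that every component of $B$ dominates $Z$ and has coefficient less than one, and that $K_Y+B$ is big on the general fiber. Then for every $r\ge1$,
$$r(K_Y+B)\ \gtrsim\ (r-1)L_g-(d+1)H .$$
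\end{prop}

\noindent{\bf Proof of Theorem~\ref{add}:}
Let $t_0,\dots,t_l$ be a basis of $H^0(Z,H)$. The ratios of sections of multiples of $L_{g^\partial}$ generate $\CC(Z)$. Clearing denominators, we find a section $s\ne0$ of some $mL_{g^\partial}$ such that every $st_j/t_0$ is again a section. The $t_j$ have no common zero, so $s/t_0$ is regular. Thus $L_{g^\partial}\gtrsim\frac1mH$.

Write $B=B^h+B^v$, where $B^h$ consists of the components dominating $Z$. Then $L_{g^\partial}=L_g+B^v$. Bigness is an open condition, so Proposition~\ref{diag} applies to $(1-\delta)B^h$ for small rational $\delta>0$. Hence
$$r(K_Y+B)\ \gtrsim\ (r-1)L_{g^\partial}-(d+1)H\ \gtrsim\ \Big(\frac{r-1}{m}-d-1\Big)H .$$
Add $K_Y+B$ to both sides. For large $r$ the right side becomes big by (\ref{kod}). \BOX

To prove the proposition we use two textbook results, \cite[Theorem 9.4.8 and \S1.8]{La}. For an effective $\QQ$-divisor $G$ on a manifold $W$, with log resolution $\nu:W'\to W$, put $\cJ(G)=\nu_*\cO(K_{W'/W}-\lfloor\nu^*G\rfloor)$.
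\begin{itemize}
\item (Nadel) If $M$ is an integral divisor and $M-K_W-G$ is ample, then $H^i(W,\cO(M)\otimes\cJ(G))=0$ for $i>0$.
\item (Mumford) A coherent sheaf $\cE$ on $Z$ with $H^i(Z,\cE(-iH))=0$ for all $i>0$ is globally generated.
\end{itemize}
The point of the following lemma is that the twist does not depend on $W$.

\begin{lemma}[after Popa--Schnell]\label{gen}
Let $h:W\to Z$ be a fibration. Let $C$ be an effective $\QQ$-divisor which, over a dense Zariski open subset of $Z$, has simple normal crossing support and coefficients less than one. Suppose that $N=K_W+C$ is big on the general fiber, and let $m\ge2$ be an integer with $mC$ integral. Then $h_*\cO(mN+m(d+1)H)$ is generated by global sections at the generic point of $Z$.
\end{lemma}

\pf We may assume that $h_*\cO(mN)\neq0$. Let $k\ge0$ be the least integer for which $h_*\cO(mN+kH)$ is generically generated, and suppose that $k>m(d+1)$. Let $\mathfrak b$ be the base ideal of $|mN+kH|$ and $\Gamma$ a general member. With $A$, $E$, $b$ as in (\ref{kod}) and a small rational $\eps>0$, put
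$$\lambda=\frac{m-1-\eps}{m},\qquad G=C+\eps E+\lambda\Gamma,\qquad \cG=\cO(mN)\otimes\cJ(G).$$

On a log resolution $\nu$ of $C+E$ and $\mathfrak b$, the divisor $\nu^*\Gamma$ is the sum of its fixed part $R$ and a smooth transversal divisor. As $\lambda<1$, we have $\lfloor\nu^*G\rfloor\le\lfloor\nu^*(C+\eps E)\rfloor+R$, and so $\cJ(G)\supset\mathfrak b\cdot\cJ(C+\eps E)$. For small $\eps$ the last factor is trivial over the generic point of $Z$. Over that point, then, all global sections of $mN+kH$ lie in $\cG(kH)$. By the choice of $k$, the subsheaf $h_*\cG$ of $h_*\cO(mN)$ is generically the whole sheaf.

On the other hand,
$$mN+jH-K_W-G\ \sim_\QQ\ \eps A+(j-\lambda k-\eps b)H .$$
For $j\ge k-1-d$ the coefficient of $H$ is at least $k/m-(d+1)-\eps b$, which is positive for small $\eps$. Nadel vanishing gives $H^i(W,\cG(jH))=0$ for these $j$ and all $i>0$. For $j\gg0$, the Leray spectral sequence and Serre's theorems then show that $R^ih_*\cG=0$ for $i>0$. Hence $H^i(Z,h_*\cG(jH))=0$ for $i>0$ and $j\ge k-1-d$. By Mumford's theorem $h_*\cG((k-1)H)$ is globally generated. This contradicts the minimality of $k$. \BOX

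\noindent{\bf Proof of Proposition~\ref{diag}:}
Let $(Y,B)$ be smooth over a dense Zariski open set $U\subset Z$, and put $Y_U=g^{-1}(U)$. Let $W^\circ$ be the $r$-fold fiber product of $Y_U$ over $U$. Choose any smooth projective compactification $W$ of $W^\circ$ on which the projections $p_i:W\to Y$ are holomorphic. Let $C$ be the closure of the divisor $\sum p_i^*B$ of $W^\circ$. Lemma~\ref{gen} applies to $(W,C)$.

Choose $m\geq 2$ such that $mB$ is integral and $m(K_Y+B)$ has a nonzero section $\tau$ on the generic fiber of $g$. The product of the $p_i^*\tau$ is a section of $m(K_W+C)$ on the generic fiber of $W\to Z$ that is not identically zero on the diagonal. By the lemma, there is a global section
$$\sigma\in H^0\big(W,\ m(K_W+C+(d+1)H)\big)$$
that is not identically zero on the diagonal $Y_U\subset W^\circ$.

The restriction of $K_W$ to this diagonal is $rK_Y-(r-1)g^*K_Z$. If $x$ are local coordinates on $U$ and $(x,w)$ on $Y_U$, then $(x,w^1,\dots,w^r)$ are coordinates on $W^\circ$, and the identification is
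\begin{equation}\label{iso}
dx\wedge dw^1\wedge\dots\wedge dw^r\ \longmapsto\ (dx\wedge dw)^{r}\otimes(dx)^{1-r}.
\end{equation}
Since $L_g=g^*K_Z$ over $U$, the section $\sigma$ restricts to a nonzero rational section $s$ of
$$m\big(r(K_Y+B)-(r-1)L_g+(d+1)H\big),$$
regular on $Y_U$. It remains to show that $s$ has no pole along a prime divisor $D\subset Y\smallsetminus Y_U$.

At a general point of $D$ take a polydisc with coordinates $(x,w)$ as in (F1). We may assume that it misses $B$ and that $H$ is trivial near its image. At its points over $U$ the map $g$ is a submersion, so $x$ gives local coordinates on $Z$ and (\ref{iso}) applies. Because $g$ depends only on $x$, the formula
$$(x,w^1,\dots,w^r)\ \longmapsto\ \big((x,w^1),\dots,(x,w^r)\big)$$
defines a holomorphic map from a polydisc $Q$ to $Y^r$ that sends the points over $U$ into $W^\circ$. It therefore lifts to a meromorphic map $Q\dra W$. The lift is holomorphic outside a set of codimension two, and it avoids $C\subset\bigcup p_i^{-1}(B)$. By Hartogs' theorem, $\sigma$ pulls back to
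$$\varphi(x,w^1,\dots,w^r)\,(dx\wedge dw^1\wedge\dots\wedge dw^r)^{m}$$
with $\varphi$ holomorphic on all of $Q$. By (\ref{iso}),
$$s=\varphi(x,w,\dots,w)\,(dx\wedge dw)^{mr}\otimes(dx)^{m(1-r)} .$$
As $dx\wedge dw$ generates $K_Y$ and $dx$ generates $L_g$, the section $s$ is regular along $D$. \BOX

\section{Construction of the core}

\begin{prop}\label{max}
Let $\xd$ be a smooth orbifold. Any fibration $f:X\dra Z$ of general type with $\dim Z=\kappa'_+(\xd)$ is special.
\end{prop}

\pf This is the definition if $Z$ is a point, so let $\dim Z>0$. Passing to a smooth model, we may assume that $f$ is holomorphic.

Suppose first that $X$ is projective, and use induction on $\dim X$. By the inductive hypothesis and Corollary~\ref{factor}, the general fiber $X_z^\partial$ has a largest field of general type. Take $X\dra Y\to Z$ as in Lemma~\ref{descent}, and replace $Y$ by the orbifold $(Y,B)$ of Lemma~\ref{base}. By part (I) of that lemma, $(Y,B)\to Z$ is of general type. By part (II), $K_Y+B$ is big on the general fiber. So $K_Y+B$ is big by Theorem~\ref{add}, and $\CC(Y)$ is of general type on $\xd$ by (I) again. Hence $\dim Y\le\kappa'_+(\xd)=\dim Z$. Thus $Y_z$ is a point and $X_z^\partial$ is special.

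For arbitrary $X$, apply Lemma~\ref{base} to a model of the algebraic reduction that maps holomorphically to $Z$. This gives $X\dra A\to Z$ with $A^\partial$ projective and $\CC(A)=\CC(X)$. By (I), $A^\partial$ and $\xd$ have the same fields of general type. So the general $A_z^\partial$ is special by the projective case. By Lemma~\ref{alg}, a field of general type on $X_z^\partial$ lies in $\CC(A_z)$, and by (II) it is of general type on $A_z^\partial$. It is therefore $\CC$. \BOX

\noindent{\bf Proof of Theorem~\ref{main}:}
Let $c:X\dra Z$ be any fibration of general type with $\dim Z=\kappa'_+(\xd)$. It is special by Proposition~\ref{max}. Corollary~\ref{factor} gives (II), and hence both uniqueness statements. The rest of (I) follows from Lemma~\ref{dict} and Proposition~\ref{almost}, together with the fact that $L_{c^\partial}=K_X+\Delta$ when $\dim Z=\dim X$. The general fibers of the almost holomorphic map $c$ on $X$ itself are special, because their smooth models are. Proposition~\ref{restr} now gives (III). \BOX

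\section{Remarks on admissible orbifolds}

Theorem 10.3 of \cite{Lu} is stated for e-admissible effective orbifolds $(Y,B)$. Here $Y$ is a compact complex manifold and $B$ has coefficients in $[0,1]$, but $B$ need not have normal crossings. We use only the following part of the definition \cite[Remark 3.1 and Definition 3.10]{Lu}. There are a fibration $M\to Y$ and a birational morphism $M^\partial\to M_0^\partial$ of manifolds with simple normal crossing boundaries of coefficients at most one, such that $B$ is given by (\ref{coef}) for $M^\partial\to Y$, and every prime divisor of $M_0$ dominates $Y$ or a divisor of $Y$.

Call a tensor on $(Y,B)$ bounded if it is bounded near a general point of each prime divisor, and define smooth models as before.

\begin{lemma}\label{adm}
Such an orbifold $(Y,B)$ has the same bounded tensors, and the same fibrations of general type, as any smooth model $(Y',B')$.
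\end{lemma}

\pf Let $\omega$ be bounded on $(Y,B)$. By (\ref{basic}), (\ref{normal}) and (\ref{coef}), its pullback to $M_0$ is holomorphic along each divisor outside the boundary and logarithmic along the boundary. It is thus logarithmic on $M_0$, and so along every prime divisor of every smooth modification of $M_0$. Each exceptional divisor $P$ of $Y'\to Y$ is dominated by such a divisor. Then (\ref{normal}) and (\ref{basic}), with $a=b=1$, show that $\omega$ is logarithmic along $P$. So $\omega$ is bounded on $(Y',B')$. The converse is clear. The claim about fibrations follows from the first paragraph of the proof of Lemma~\ref{dict}, which uses only general points of divisors. \BOX

Special meromorphic fibrations are defined through birational modifications \cite[Definition 6.1]{Lu}. So Theorem~\ref{main} for $(Y',B')$ gives the theorem for $(Y,B)$, with fibers and subvarieties taken on the smooth model. Almost holomorphicity, which appears in parentheses in \cite[Theorem 10.3]{Lu} and is proved there for smooth orbifolds, holds on every smooth model. It can fail on $Y$ itself.

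\begin{ex}\rm
Let $M_0$ be the blowup of $(\PP^1)^3$ at a point, with three general fibers of the first projection as reduced boundary. That projection is the core. The line $\PP^1\times\{{\rm pt}\}$ through the point has a strict transform $\ell$ with normal bundle $\cO(-1)^{\oplus2}$. Let $M^\partial$ be the smooth model obtained by blowing up $\ell$, and let $M\to Y$ contract the new divisor along its other ruling. The resulting $(Y,B)$ is e-admissible and effective, and every fiber of its core contains the flopped curve.
\end{ex}

\begin{thebibliography}{Ca04}

\bibitem[BJR]{BJR} F. Bartsch, A. Javanpeykar and E. Rousseau, {\em The theorem of Maehara--Severi for maps of general type}, arXiv:2602.02314.

\bibitem[Bo]{Bo} F. Bogomolov, {\em Holomorphic tensors and vector bundles on projective varieties}, Math. USSR Izv. 13 (1979), 499--555.

\bibitem[BM]{BM} F. Bogomolov and M. McQuillan, {\em Rational curves on foliated varieties}, in: Foliation Theory in Algebraic Geometry, Simons Symposia, Springer, 2016.

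\bibitem[Ca04]{Ca04} F. Campana, {\em Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004), 499--630.

\bibitem[Ca11]{Ca11} F. Campana, {\em Orbifoldes g\'eom\'etriques sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes}, J. Inst. Math. Jussieu 10 (2011), 809--934.

\bibitem[CP]{CP} F. Campana and M. P\u{a}un, {\em Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019), 1--49.

\bibitem[Cl]{Cl} B. Claudon, {\em Positivit\'e du cotangent logarithmique et conjecture de Shafarevich--Viehweg}, S\'eminaire Bourbaki, expos\'e 1105, arXiv:1603.09568.

\bibitem[Dr]{Dr} S. Druel, {\em On foliations with nef anti-canonical bundle}, arXiv:1507.01348.

\bibitem[DM]{DM} Y. Dutta and T. Murayama, {\em Effective generation and twisted weak positivity of direct images}, arXiv:1712.08723.

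\bibitem[FX]{FX} J. Fu and Y. Xiao, {\em Iitaka subadditivity for log-general-type fibers via fixed-point metrics}, arXiv:2612.25061.

\bibitem[Fuj]{Fuj} O. Fujino, {\em Notes on the weak positivity theorems}, arXiv:1406.1834.

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, {\em Birational Geometry of Algebraic Varieties}, Cambridge University Press, 1998.

\bibitem[La]{La} R. Lazarsfeld, {\em Positivity in Algebraic Geometry I, II}, Springer, 2004.

\bibitem[Lu]{Lu} S. S. Y. Lu, {\em A refined Kodaira dimension and its canonical fibration}, arXiv:math/0211029.

\bibitem[OAI]{OAI} OpenAI, {\em Orbifold and logarithmic Iitaka subadditivity}, preprint, September 2026, github.com/openai/math.

\bibitem[PS]{PS} M. Popa and C. Schnell, {\em On direct images of pluricanonical bundles}, Algebra Number Theory 8 (2014), 2273--2295.

\bibitem[Ue]{Ue} K. Ueno, {\em Classification Theory of Algebraic Varieties and Compact Complex Spaces}, Lecture Notes in Math. 439, Springer, 1975.

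\bibitem[Via]{Vial} C. Vial, {\em Algebraic cycles and fibrations}, Doc. Math. 18 (2013), 1521--1553.

\bibitem[Vie]{Vi} E. Viehweg, {\em Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983), 329--353.

\bibitem[Wa]{Wa} J. Wang, {\em On the Iitaka conjecture $C_{n,m}$ for K\"ahler fibre spaces}, arXiv:1907.06705.

\end{thebibliography}

\end{document}
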